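\documentclass[10pt]{amsart}

\usepackage[margin = 1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\Var}{Var}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hs}[1]{\lVert#1\rVert_{\mathrm{HS}}}
\newcommand{\trn}[1]{\lVert#1\rVert_{\mathrm{tr}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}

\title{A Sharp Lower Bound on the Banach--Mazur Radius of Every Normed Space}
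\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional real normed space, let $R(X)$ be the largest Banach--Mazur
distance from $X$ to a space of the same dimension, and let $k(X)$ be the largest dimension
of a $2$-Euclidean subspace of $X$. We prove
$$
R(X)\ge c\sqrt n\left(\frac{n}{k(X)}\right)^{1/6}(\log n)^{-2}.
$$
Up to logarithmic factors this is optimal throughout the range of $k(X)$, and for the cube it
gives the exponent $2/3$. It follows that every asymptotic center of the Banach--Mazur
compactum has Euclidean subspaces and quotients of dimension at least $cn/(\log n)^{12}$, and
that a center with enough symmetries is Euclidean up to a power of $\log n$. The proof combines
a small family of frames in the unit ball, a random rounding of coefficients, and a
second-order cancellation in a trace identity.
\end{abstract}

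\maketitle

\section{Introduction}

The Banach--Mazur distance between real normed spaces $X,Y$ of dimension $n$ is
$$
\dBM(X,Y)=\inf\{\norm T\,\norm{T^{-1}}:\ T:X\to Y\text{ invertible}\},
$$
and we use the same notation for their unit balls $B_X,B_Y$. The radius of the
Banach--Mazur compactum about $X$ is
$$
R(X)=\sup\{\dBM(X,Y):\dim Y=n\}.
$$
By duality $R(X)=R(X^*)$. John's theorem gives $R(\ell_2^n)=\sqrt n$. Since the compactum has
diameter of order $n$ \cite{Gluskin}, no radius is smaller than $c\sqrt n$. Spaces with
$R(X)=O(\sqrt n)$ are called \emph{asymptotic centers}. Pe{\l}czy\'nski conjectured that all of
them are Hilbertian, and in particular that the cube is not one \cite{Pelczynski}. Bourgain and
Szarek disproved the general conjecture with the example $\ell_2^n\oplus\ell_1^n$ \cite{BS}.

For the cube the prediction is correct, as Szarek showed by proving
$R(\ell_\infty^n)\ge c\sqrt n\log n$ \cite{Szarek90}. Up to logarithms, the exponent was then
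raised to $5/9$ by Tikhomirov \cite{Tikhomirov}, to $4/7$ by Friedland \cite{F47}, and to $5/8$
by Friedland \cite{F58} and independently by Hmadi \cite{Hmadi}. It is now known that
$$
c\,n^{2/3}(\log n)^{-5/6}\le R(\ell_\infty^n)\le Cn^{2/3}.
$$
The lower bound is due to Friedland \cite{F23}, and the upper bound to Friedland, Naor and
Youssef \cite{FNY}. The introduction of \cite{FNY} lists the few other spaces whose radius had
been determined.

These lower bounds concern a single space, and they use the fact that the cross-polytope is the
convex hull of a basis. We show that the same obstruction is present in every normed space. Its
size is governed by the \emph{Dvoretzky dimension}
$$
k(X)=\max\{\dim E:\ E\subset X,\ \dBM(E,\ell_2^{\dim E})\le2\}.
$$
Let $m=n^3$, let $\Gamma\in\R^{n\times m}$ have independent $N(0,1/n)$ entries, and let
$g_1,\ldots,g_m$ be its columns. Our test body is the Gluskin polytope $G_m=\Gamma B_1^m$.

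\begin{theorem}[Radius and Dvoretzky dimension]\label{thm:main}
There are universal constants $c,C>0$ such that every normed space $X$ of dimension $n\ge2$
satisfies
\begin{align}\label{eq:main}
\p\left\{\dBM(B_X,G_m)\ge c\sqrt n\left(\frac{n}{k(X^*)}\right)^{1/6}(\log n)^{-2}\right\}
\ge1-Ce^{-cn}.
\end{align}
Consequently,
\begin{align}\label{eq:radius}
R(X)\ge c\sqrt n\left(\frac{n}{\min\{k(X),k(X^*)\}}\right)^{1/6}(\log n)^{-2}.
\end{align}
\end{theorem}

For example, a subspace of $\ell_\infty^N$ has $k(X)\le C\log N$. Thus every symmetric polytope
with polynomially many facets, or polynomially many vertices, has radius at least $n^{2/3}$ up
to logarithms. For the cube itself this recovers the exponent of \cite{F23} by a different
proof, with a weaker logarithmic factor. The dependence on the Dvoretzky dimension cannot be
improved at any scale.

\begin{proposition}[Sharpness]\label{prop:sharp}
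Let $n=Nd\ge2$ and $X=\ell_\infty^N(\ell_2^d)$. Then $d\le k(X)\le C(d+\log N)$ and
$$
c\sqrt n\,N^{1/6}(\log n)^{-13/6}\le R(X)\le C\sqrt n\,N^{1/6}\log n.
$$
\end{proposition}

At the other end of the range, Theorem~\ref{thm:main} shows what survives of Pe{\l}czy\'nski's
conjecture. Recall that $X$ has \emph{enough symmetries} if only scalar operators commute with
all its linear isometries.

\begin{corollary}[Asymptotic centers]\label{cor:centers}
Suppose that $R(X)\le D\sqrt n$. Then $X$ has a $2$-Euclidean subspace and a $2$-Euclidean
quotient, each of dimension at least $cnD^{-6}(\log n)^{-12}$. If $X$ has enough symmetries,
then
$$
\dBM(X,\ell_2^n)\le CD^{12}(\log n)^{25}.
$$
\end{corollary}

Conversely, $R(X)\le\sqrt n\,\dBM(X,\ell_2^n)$ for every $X$. So among spaces with enough
symmetries the conjecture holds up to logarithmic factors. We do not know whether the logarithms
in Corollary~\ref{cor:centers} can be removed.

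The outline of the proof comes from \cite{F58}, which builds on \cite{Szarek90,Tikhomirov}. One
lifts a hypothetical isomorphism to the coefficient space $\R^m$, discretizes the lift, takes a
union bound against an event of probability $e^{-cr^2}$, and concludes with a trace identity.
Suppose that the distance is $A\sqrt n$, put $k=k(X^*)$, and ignore logarithms. Three further
steps are needed.

First, $B_X$ has no distinguished basis. We construct in advance $e^{kn}$ overcomplete frames in
$B_X$, one of which is adapted to any given isomorphism. Second, we round the coefficients of the
frame at random to a grid of mesh $1/s$. The rounded map has $r$ very small singular values,
and their directions are generic relative to the norm of $X$. This contradicts the assumed
distance if $r\ll n/A^2$. Third, the rounding error must be removed from the trace identity.
Its first-order contribution has mean zero, and $s\gg kA^2$ suffices for the remainder. The
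union bound costs $ns$, so the argument closes when
$$
nkA^2\ll r^2\ll n^2/A^4,
$$
that is, when $A^6\ll n/k$. In the third step, generators with an unusually large component in
the small singular directions are treated separately. Such a separation also occurs in
\cite{F23}, where the coefficients are controlled by a variational argument.

We write $L=\log n$. The letters $c,C$ stand for universal positive constants, and in
Sections~\ref{sec:polytope}--\ref{sec:trace} we assume that $n$ exceeds a universal constant.
Euclidean norms are denoted by $|\cdot|$, and Hilbert--Schmidt and trace norms by $\hs\cdot$ and
$\trn\cdot$. The operator $x\otimes y$ is $z\mapsto\ip yz x$, and $\preceq$ is the positive
semidefinite order.

\section{The Gaussian polytope and the $\ell$-norm}\label{sec:polytope}

Fix $X$ and put $k=k(X^*)$. Let $\gamma$ be a standard Gaussian vector in $\R^n$. For
$S:\ell_2^n\to X$ and $W:X\to\ell_2^n$, set
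$$
\ell(S)=(\E\norm{S\gamma}^2)^{1/2},\quad w(W)=\ell(W^*).
$$
Then $\norm S\le\ell(S)$, and for every $U:\ell_2^n\to\ell_2^n$ we have
$\ell(SU)\le\ell(S)\norm U$ and $w(UW)\le\norm U\,w(W)$. The identity
$\tr(WS)=\E\ip{S\gamma}{W^*\gamma}$ therefore gives
\begin{align}\label{eq:duality}
\trn{WS}\le w(W)\ell(S).
\end{align}
Milman's form of Dvoretzky's theorem \cite[Chapter~4]{Pisier}, applied in $X^*$, says that
\begin{align}\label{eq:dvoretzky}
w(W)\le C\sqrt k\,\norm W.
\end{align}
This is the only property of $k$ that we use.

\begin{lemma}[Empirical estimates]\label{lem:empirical}
With probability at least $1-Ce^{-cn}$ the following hold.
\begin{enumerate}
\item[(a)] $|g_l|\le2$ for every $l\le m$.
\item[(b)] If $1\le s\le n$ is an integer, $0\le\sigma_l\le1/s$ and $\sum_l\sigma_l\le1$, then
$\sum_l\sigma_l\ip{g_l}h^2\le CL|h|^2/s$ for all $h\in\R^n$.
\item[(c)] $\ell(S)\le4\sqrt n\max_l\norm{Sg_l}$ for every $S:\ell_2^n\to X$.
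\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Gaussian concentration. A fixed $n\times n$ submatrix of $\Gamma$ has norm greater
than $2+3\sqrt L$ with probability at most $e^{-9nL/2}$, and there are at most $e^{3nL}$ such
submatrices. The sum in (b) is at most $1/s$ times the sum of the $s$ largest numbers
$\ip{g_l}h^2$, so (b) follows.

For (c), regard $\ell$ as a norm on a space of dimension $n^2$. Its unit sphere has a
$1/(8\sqrt n)$-net with at most $(24\sqrt n)^{n^2}$ elements. For each element $S_0$, the
Kahane--Khintchine and Paley--Zygmund inequalities give
$\p\{\norm{S_0g_l}\ge1/(2\sqrt n)\}\ge c$. Hence, outside an event of probability
$(24\sqrt n)^{n^2}(1-c)^m\le e^{-n}$, each $S_0$ satisfies this inequality for some $l$. If
$\ell(S-S_0)\le1/(8\sqrt n)$, then (a) gives $\norm{Sg_l}\ge1/(4\sqrt n)$.
\end{proof}

Suppose that these estimates hold and that $TB_X\subset G_m\subset\rho\,TB_X$. With $S=T^{-1}$,
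\begin{align}\label{eq:TS}
w(T)\le\Big(\E_\gamma\max_l\ip{g_l}\gamma^2\Big)^{1/2}\le C\sqrt L,
\quad
\ell(S)\le4\sqrt n\,\rho.
\end{align}
Since $n=\tr(TS)\le w(T)\ell(S)$, we obtain the preliminary bound
\begin{align}\label{eq:trivial}
\dBM(B_X,G_m)\ge c\sqrt{n/L}.
\end{align}

\section{Frames and coefficient rounding}\label{sec:frames}

A \emph{frame} is a list $x_1,\ldots,x_J\in B_X$ that spans $X$; repetitions are allowed. It
determines an inner product on $X$ for which
\begin{align}\label{eq:parseval}
\sum_{i=1}^Jx_i\otimes x_i=I_X.
\end{align}
Namely, compute $D=\sum_ix_i\otimes x_i$ in any auxiliary inner product and take
$\ip{D^{-1}x}y$. Once a frame is chosen, adjoints and Hilbert--Schmidt norms refer to its inner
product. In particular $|x_i|\le1$ and $\sum_i|x_i|^2=n$.

\begin{lemma}[A small family of frames]\label{lem:frames}
There is a family $\cF$ of frames of a common length $J\asymp nL^2$, depending only on $X$, such
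that $\log|\cF|\le CknL^2$ and the following holds. For every $S:\ell_2^n\to X$, some frame in
$\cF$ satisfies
\begin{align}\label{eq:frame}
\hs S^2\le C_1k\,\ell(S)^2/n,
\end{align}
where $C_1\ge1$ is universal.
\end{lemma}

\begin{proof}
Identify $X$ with $\R^n$ so that $B_2^n$ is the ellipsoid of minimal volume containing $B_X$.
This is the auxiliary inner product used during the proof.

The dual of the nuclear norm is the operator norm. By \eqref{eq:duality} and
\eqref{eq:dvoretzky}, the nuclear norm $\alpha$ of $S$ is thus at most $C\sqrt k\,\ell(S)$. Write
$$
S=\alpha\,\E\,x\otimes v,
$$
where $(x,v)$ is a random pair with $x\in B_X$ and $|v|=1$, and put $M=\E\,x\otimes x$. If
$D\succeq M$ is invertible and $\hs U=1$, then
$$
\tr(U^*D^{-1/2}S)=\alpha\,\E\ip{U^*D^{-1/2}x}v
\le\alpha\big(\E|U^*D^{-1/2}x|^2\big)^{1/2}\le\alpha.
$$
Hence $\tr(S^*D^{-1}S)\le\alpha^2$. It suffices to find, in a family of the stated size, a frame
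with $\sum_ix_i\otimes x_i\succeq cnM$.

We use the matrix Chernoff inequality \cite{Tropp} in the following form. If a random positive
semidefinite $n\times n$ matrix has mean $I$ and norm at most $\beta$, then an average of at
least $C\beta L$ independent copies is $\succeq I/2$ with positive probability. Put
$j_0=\lceil\log_4n\rceil$, and let $N\asymp nL$ be a sufficiently large multiple of $4^{j_0}$.
John's theorem gives a probability measure on $B_X$ with covariance $I/n$. We may therefore fix,
independently of $S$, a list of $N$ points of $B_X$ whose empirical covariance satisfies
$M_0\succeq I/(2n)$.

Let $\cN_0=\{0\}$. For $1\le j\le j_0$, let $\cN_j$ be a maximal $2^{-j}$-separated subset of
$B_X$ in the Euclidean metric. Sudakov's inequality and \eqref{eq:dvoretzky} give
$\log|\cN_j|\le Ck4^j$. Let $y_j$ be the difference between the nearest points to $x$ in $\cN_j$
and in $\cN_{j-1}$. Then
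$$
y_j\in2B_X,\quad |y_j|\le3\cdot2^{-j},\quad \Big|x-\sum_{j=1}^{j_0}y_j\Big|\le n^{-1/2}.
$$
Apply the Chernoff inequality to $y_j\otimes y_j+I/n$, normalized to have mean $I$. After
normalization its norm is at most $9n4^{-j}+1\le13n4^{-j}$. We obtain $4^{-j}N$ points of
$\cN_j-\cN_{j-1}$ whose empirical covariance $M_j$ satisfies
$\E\,y_j\otimes y_j\preceq2M_j+I/n$. By Cauchy--Schwarz,
$$
M\preceq(j_0+1)\Big(\sum_{j=1}^{j_0}\E\,y_j\otimes y_j+\frac In\Big)
\preceq(j_0+1)\Big(2\sum_{j=1}^{j_0}M_j+4j_0M_0\Big).
$$

Form a frame by taking $j_0$ copies of the fixed list, and $4^j$ copies of each point selected
at level $j$, multiplied by $1/2$. Its length is $J=2j_0N$, and
$$
\sum_ix_i\otimes x_i=j_0NM_0+\frac N4\sum_{j=1}^{j_0}M_j\succeq\frac{N}{8(j_0+1)}M\succeq cnM.
$$
Let $\cF$ consist of all lists formed in this way from arbitrary points of the sets
$\cN_j-\cN_{j-1}$. Then $\log|\cF|\le\sum_j4^{-j}N\cdot Ck4^j\le CknL^2$.
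\end{proof}

We now fix the parameters. Put
$$
A=(n/k)^{1/6}L^{-2}.
$$
In view of \eqref{eq:trivial}, we may assume that $A\ge L^{-1/2}$. Set
\begin{align}\label{eq:parameters}
r=\left\lfloor\frac n{A^2L^2}\right\rfloor,\quad
s=\lceil kA^2L^4\rceil,\quad
\ell_0=4An,\quad
\nu=\ell_0\sqrt{\frac{C_1k}n},\quad
\lambda=\frac{L^{2/3}\ell_0}{\sqrt r}.
\end{align}
Direct substitution gives
\begin{align}\label{eq:relations}
\tfrac12n^{2/3}L^2\le r\le\frac nL,\quad
kL^3\le s\le n,\quad
sJL\le\frac{Cr^2}L,\quad
\frac{\nu^2}s\le\frac{Cn}{L^4},\quad
\lambda^2\ge n.
\end{align}

Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$. Given a frame, we identify an $m\times J$
matrix $(b_{li})$ with the operator
$$
b=\sum_{l,i}b_{li}\,e_l\otimes x_i:X\to\R^m.
$$
Call the matrix \emph{admissible} if its entries lie in $s^{-1}\mathbb Z$ and
$\sum_{l,i}|b_{li}|\le3J$. There are at most $(2mJ+1)^{3sJ}$ admissible matrices.

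\begin{lemma}[Random rounding]\label{lem:rounding}
Fix a frame and a matrix $(a_{li})$ with columns in $B_1^m$. Round each $a_{li}$ independently to
one of the two adjacent points $b_{li}$ of $s^{-1}\mathbb Z$, with $\E b_{li}=a_{li}$. Put
$\zeta_{li}=b_{li}-a_{li}$, $\sigma_{li}=s\Var\zeta_{li}$ and $u=b-a$. Then
$$
\sigma_{li}\le1/s,\quad\sum_l\sigma_{li}\le1,\quad\p\{(b_{li})\text{ is not admissible}\}\le e^{-n}.
$$
Moreover, for fixed $S:\ell_2^n\to X$ and fixed $\Gamma$ with columns of length at most $2$,
\begin{align}\label{eq:moments}
\E\hs{uS}^2\le\hs S^2/s,\quad\E\hs{\Gamma u}^2\le4n/s.
\end{align}
\end{lemma}

\begin{proof}
The variable $s|b_{li}|$ equals $\lfloor s|a_{li}|\rfloor$ plus a Bernoulli variable with mean
$p_{li}\le\min\{1,s|a_{li}|\}$. Thus $\sigma_{li}=p_{li}(1-p_{li})/s$, which gives the first two
claims. The integer parts sum to at most $sJ$. The Bernoulli variables have total mean at most
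$sJ$, so their sum exceeds $2sJ$ with probability at most $e^{-sJ/3}$. Finally, by independence,
the two expectations in \eqref{eq:moments} equal
$s^{-1}\sum_{l,i}\sigma_{li}|S^*x_i|^2$ and $s^{-1}\sum_{l,i}\sigma_{li}|g_l|^2|x_i|^2$. Now use
\eqref{eq:parseval}.
\end{proof}

\section{Simultaneous Gaussian estimates}\label{sec:gaussian}

We need Szarek's theorem on small singular values \cite{Szarek91}. There are universal
$c_1,c_2>0$ such that, for $2\le d\le n/2$, the $d$-th smallest singular value of an $n\times n$
matrix with independent $N(0,1/n)$ entries lies in
\begin{align}\label{eq:szarek}
[c_1d/n,\ c_2d/n]
\end{align}
with probability at least $1-Ce^{-cd^2}$. Put $\delta=4c_2r/n$.

Fix a frame and an operator $b:X\to\R^m$. Choose an $n$-dimensional subspace $F\subset\R^m$
containing the range of $b$, identify it with $\ell_2^n$, and write $\Gamma_F=\Gamma|_F$. For
$\varepsilon>0$ define
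\begin{align}\label{eq:objects}
Y=\Gamma b,\quad Q=\delta^2b^*b+\varepsilon^2I_X,\quad Z=(Y^*Y+Q)^{-1},\quad
\Theta=I-YZY^*=(I+YQ^{-1}Y^*)^{-1},
\end{align}
and
$$
H=\delta(\Gamma_F^*\Gamma_F+\delta^2I_F)^{-1/2}.
$$
The matrix $\Theta$ is a smoothed projection onto the directions that $Y$ almost misses. For
$D:F\to\ell_2^n$, define a seminorm that does not depend on $\Gamma$:
$$
\tn D=\inf\big\{\ell_0w(W_0)+\nu\hs{W_1}+\lambda\hs{D_2}:\ Db=W_0+W_1+D_2b\big\}.
$$
Here $W_0,W_1:X\to\ell_2^n$ and $D_2:F\to\ell_2^n$. Clearly $\tn{UD}\le\norm U\,\tn D$ and
$\tn D\le\lambda\hs D$. By \eqref{eq:duality} and Cauchy--Schwarz,
\begin{align}\label{eq:pairing}
\trn{DbS}\le\tn D\max\{1,\hs{bS}/\lambda\}
\quad\text{whenever }\ell(S)\le\ell_0\text{ and }\hs S\le\nu.
\end{align}

\begin{lemma}[Random rotations]\label{lem:rotation}
Let $D$ be fixed and let $U$ be uniformly distributed on $SO(n)$. With probability at least
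$1-e^{-cr^2}$,
$$
\tn{DU}\le C\frac{\hs D}{\sqrt n}\tn{I_F}+\frac{\lambda r}{\sqrt n}\norm D.
$$
\end{lemma}

\begin{proof}
Let $V$ be an $n\times n$ standard Gaussian matrix. For any fixed $W$,
$$
\E\,w(DVW)^2=\hs D^2\,w(W)^2,\quad\E\hs{DVW}^2=\hs D^2\hs W^2.
$$
Multiplying a decomposition of $b$ by $DV$ shows that $\E\tn{DV}\le\hs D\,\tn{I_F}$.

We pass to rotations by the argument of Marcus and Pisier \cite{MP}. In the polar decomposition
$V=O|V|$, the factor $O$ is uniform on $O(n)$ and independent of $|V|$, and $\E|V|$ is a multiple
of $I$ of size at least $c\sqrt n$. Jensen's inequality gives
$$
\E\tn{DU}\le2\,\E\tn{DO}\le Cn^{-1/2}\E\tn{DV}.
$$
The function $U\mapsto\tn{DU}$ is $\lambda\norm D$-Lipschitz in the Hilbert--Schmidt metric. On
$SO(n)$, a $1$-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-cnt^2}$
\cite[Chapter~5]{Meckes}. Take $t=r/\sqrt n$.
\end{proof}

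\begin{lemma}[Components of the generators]\label{lem:leverage}
Let $M\succeq0$ be a fixed $m\times m$ matrix of rank at most $n$, and let
$\Theta=(I+\Gamma M\Gamma^*)^{-1}$. With probability at least $1-e^{-cr^2}$, every set
$\mathcal I$ of $r$ indices satisfies
$$
\sum_{l\in\mathcal I}\ip{g_l}{\Theta g_l}\le\frac{Cr(\tr\Theta+r)}n.
$$
\end{lemma}

\begin{proof}
Write $M=\sum_{i=1}^n\beta_if_i\otimes f_i$ with orthonormal $f_i$ and
$0\le\beta_1\le\cdots\le\beta_n$. The vectors $h_i=\Gamma f_i$ are independent $N(0,I/n)$
vectors. For $r\le j\le n$, let $P_j$ be the orthogonal projection onto $\spanop\{f_i:i>j\}$, and
put
$$
\Theta_j=\Big(I+\sum_{i>j}\beta_ih_i\otimes h_i\Big)^{-1},\quad
E_j=\{h_i:i>j\}^\perp.
$$
Then $\Theta\preceq\Theta_j$, $\tr\Theta_j\le\tr\Theta+j$, and $\dim E_j=j$ almost surely.

The operator $\Gamma(I-P_j)$ is independent of $\Theta_j$ and $E_j$. Gaussian concentration gives
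the following two inequalities, each with failure probability at most $e^{-r^2/2}$:
\begin{align}
\sum_{i\le j}|P_{E_j}h_i|^2&\le4j^2/n,\label{eq:block}\\
\Big(\sum_{l\in\mathcal I}|\Theta_j^{1/2}\Gamma(I-P_j)e_l|^2\Big)^{1/2}
&\le\sqrt{\frac{r\tr\Theta_j}n}+\frac r{\sqrt n}.\label{eq:independent}
\end{align}
There are at most $nm^r$ pairs $(j,\mathcal I)$, and $r\gg L$. We may thus assume that both
inequalities hold for all pairs.

Take $j=\min\{n,\max\{r,\lceil2\tr\Theta\rceil\}\}$. If $j<n$, then Cauchy--Schwarz and
\eqref{eq:block} give
$$
\frac j2\ge\tr\Theta\ge\frac{j^2}{\tr(P_{E_j}\Theta^{-1})}\ge\frac j{1+4\beta_jj/n}.
$$
Hence $\beta_j\ge n/(4j)$, and so $\Gamma P_j\Gamma^*\preceq(4j/n)\Theta_j^{-1}$. It follows that
$$
|\Theta_j^{1/2}\Gamma P_je_l|^2\le4j/n\quad(l\le m).
$$
This also holds for $j=n$, since $P_n=0$. Combine it with \eqref{eq:independent} and
$j\le r+2\tr\Theta+1$.
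\end{proof}

\begin{proposition}[Uniform estimates]\label{prop:uniform}
With probability at least $1-e^{-cr^2}$, the following hold for every frame in $\cF$ and every
admissible $b$.
\begin{enumerate}
\item[(i)] $\tr\Theta\ge2r$ for every $\varepsilon>0$.
\item[(ii)] If $\varepsilon=2^j$ with $j\in\mathbb Z$ and $|j|\le n$, then
$\sum_{l\in\mathcal I}\ip{g_l}{\Theta g_l}\le C(r/n)\tr\Theta$ whenever $|\mathcal I|=r$.
\item[(iii)] One has
$$
\tn{I_F}\le C\Big(\tn{\Gamma_F}+\frac{\lambda r}{\sqrt n}\Big),\quad
\tn H\le C\Big(\sqrt{\frac rn}\,\tn{\Gamma_F}+\frac{\lambda r}{\sqrt n}\Big).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The frames, the admissible matrices and the subspaces $F$ are chosen before $\Gamma$. By
Lemma~\ref{lem:frames} and \eqref{eq:relations}, the number of triples consisting of a frame, a
matrix and an exponent $j$ is at most $\exp(Cr^2/L)$. It is therefore enough to treat one triple
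with failure probability $Ce^{-cr^2}$. We may assume that \eqref{eq:szarek} holds for $\Gamma_F$
and all $r\le d\le n/2$.

Since $Q\succeq\delta^2b^*b$, we have $bQ^{-1}b^*\preceq\delta^{-2}P_F$. Therefore
$\Theta\succeq(I+\delta^{-2}\Gamma_F\Gamma_F^*)^{-1}$. At least $4r$ singular values of
$\Gamma_F$ are at most $\delta$, which proves (i). Part (ii) follows from (i) and
Lemma~\ref{lem:leverage} with $M=bQ^{-1}b^*$.

By rotation invariance, $|\Gamma_F|=(\Gamma_F^*\Gamma_F)^{1/2}$ has the law of $U^*\Sigma U$,
where $\Sigma$ is the diagonal matrix of singular values and $U\in SO(n)$ is uniform and
independent of $\Sigma$. Also $\tn{U^*f(\Sigma)U}=\tn{f(\Sigma)U}$. For a fixed function
$f:[0,\infty)\to[0,1]$, Lemma~\ref{lem:rotation} thus gives, with probability at least
$1-e^{-cr^2}$,
\begin{align}\label{eq:function}
\tn{f(|\Gamma_F|)}\le C\frac{\hs{f(\Sigma)}}{\sqrt n}\tn{I_F}+\frac{\lambda r}{\sqrt n}.
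\end{align}

First let $f$ be the indicator of $[0,c_3]$. By \eqref{eq:szarek}, a small universal $c_3$ makes
the coefficient of $\tn{I_F}$ in \eqref{eq:function} at most $1/2$. The operator
$I_F-f(|\Gamma_F|)$ is $\Gamma_F$ multiplied on the left by an operator of norm at most $1/c_3$.
Hence
$$
\tn{I_F}\le\tfrac12\tn{I_F}+\lambda r/\sqrt n+c_3^{-1}\tn{\Gamma_F},
$$
which is the first part of (iii). Next let $f(t)=\delta(t^2+\delta^2)^{-1/2}$, so that
$f(|\Gamma_F|)=H$. By \eqref{eq:szarek},
$$
\hs{f(\Sigma)}^2\le r+C\sum_{d>r}r^2/d^2\le Cr.
$$
Substituting this and the first part of (iii) in \eqref{eq:function} gives the second part.
\end{proof}

\section{The trace estimate and the proof of the theorem}\label{sec:trace}

\begin{proposition}[Trace estimate]\label{prop:trace}
If $\Gamma$ satisfies the conclusions of Lemma~\ref{lem:empirical} and
Proposition~\ref{prop:uniform}, then $\dBM(B_X,G_m)\ge A\sqrt n$.
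\end{proposition}

\begin{proof}
Suppose that $TB_X\subset G_m\subset A\sqrt n\,TB_X$, and put $S=T^{-1}$. By \eqref{eq:TS},
$\ell(S)\le\ell_0$. Choose a frame in $\cF$ with $\hs S\le\nu$. Each $Tx_i$ is the image under
$\Gamma$ of a vector in $B_1^m$. These vectors are the columns of a matrix $(a_{li})$, and
\eqref{eq:parseval} gives $\Gamma a=T$.

Round $a$ to $b=a+u$ as in Lemma~\ref{lem:rounding}. From now on $\Gamma$ and $T$ are fixed, and
probabilities refer only to the rounding. We have $Y=T+\Gamma u$. By \eqref{eq:TS},
\eqref{eq:moments} and \eqref{eq:relations},
\begin{align}\label{eq:basic}
\tn{\Gamma_F}\le C\sqrt L\,\ell_0+\nu\hs{\Gamma u},\quad
\E\,\nu^2\hs{\Gamma u}^2\le\ell_0^2,\quad
\E\hs{uS}^2\le\frac{Cn}{L^4}\le\lambda^2.
\end{align}
We shall choose a nonrandom contraction $\Pi$ and estimate the expectations in the identity
\begin{align}\label{eq:identity}
\tr(\Theta\Pi)=\tr(\Theta YS\Pi)-\tr(\Theta\Gamma uS\Pi).
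\end{align}

\smallskip
\noindent\emph{Step 1: the choice of $\Pi$.}
By Markov's inequality there is an admissible realization $b_0=a+u_0$ with
$\nu\hs{\Gamma u_0}\le2\ell_0$ and $\hs{u_0S}\le2\lambda$. Put $j=\lceil r/10\rceil$, and let $t$
be the $j$-th largest singular value of $b_0S$. Choose $0\preceq\Pi\preceq I$, diagonal in the
right singular basis of $b_0S$, so that $O=b_0S\Pi$ has the same singular values as $b_0S$ except
that the first $j-1$ are lowered to $t$. We take $\Pi$ to be the identity on the remaining basis
vectors. Then
$$
\hs O^2\le t\trn O\le\trn O^2/j.
$$
Suppose that $\hs O>\lambda$. Apply \eqref{eq:pairing} to $b_0$ and $S\Pi$ with $D=I_F$, and then
use Proposition~\ref{prop:uniform}(iii) and \eqref{eq:basic}. This gives
$$
\lambda\sqrt j\le\tn{I_F}\le C\Big(\sqrt L\,\ell_0+\frac{\lambda r}{\sqrt n}\Big)
=C\lambda\sqrt r\Big(L^{-1/6}+\sqrt{r/n}\Big),
$$
which is false for large $n$. So $\hs O\le\lambda$. As $b=b_0-u_0+u$, we conclude that
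\begin{align}\label{eq:Pi}
\rank(I-\Pi)\le r/10,\quad\big(\E\hs{bS\Pi}^2\big)^{1/2}\le4\lambda.
\end{align}

\smallskip
\noindent\emph{Step 2: the choice of $\varepsilon$.}
The quantity $\bar r=\E\tr\Theta$ is nondecreasing in $\varepsilon$. By
Proposition~\ref{prop:uniform}(i) and Lemma~\ref{lem:rounding}, it lies between $r$ and $n$. Let
$\varepsilon$ be the largest integer power of $2$ with $\varepsilon\nu\le\frac12\sqrt{\bar r}$.
Then
\begin{align}\label{eq:epsilon}
\tfrac14\sqrt{\bar r}\le\varepsilon\nu\le\tfrac12\sqrt{\bar r},\quad s\varepsilon\ge cL^3.
\end{align}
The last inequality follows from the first and \eqref{eq:parameters}. This $\varepsilon$ is in the
range covered by Proposition~\ref{prop:uniform}(ii). Since $X$ has dimension $n$,
\eqref{eq:objects} gives
\begin{align}\label{eq:algebra}
\Theta Y=YZQ,\quad\tr\Theta=\tr(ZQ)\ge\varepsilon^2\tr Z.
\end{align}

\smallskip
\noindent\emph{Step 3: changing one coefficient.}
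Define $\cB:X\to\R^n\oplus\R^m\oplus X$ by $\cB x=(Yx,\delta bx,\varepsilon x)$. Then
$\cB^*\cB=Z^{-1}$. The orthogonal projection onto the complement of its range is
$P=I-\cB Z\cB^*$, and the upper left block of $P$ is $\Theta$. Put
$$
\bar g_l=(g_l,0,0),\quad z_i=\cB Zx_i.
$$
The first component of $P\bar g_l$ is $\Theta g_l$, and
\begin{align}\label{eq:z}
|P\bar g_l|^2=\ip{g_l}{\Theta g_l},\quad|z_i|\le1/\varepsilon,\quad\sum_i|z_i|^2=\tr Z.
\end{align}

Switch $b_{li}$ to its other possible value, and let $P'$ be the new projection. This adds
$t\,q\otimes x_i$ to $\cB$, where $t=\pm1/s$ and $q=(g_l,\delta e_l,0)$. We have $|q|\le3$, so
$|t\ip q{z_i}|\le1/2$ by \eqref{eq:epsilon}. If $z_i=0$, nothing changes. Otherwise put
$z=z_i/|z_i|$. Since $\ip{\cB x}{z_i}=\ip x{x_i}$, the part of the range orthogonal to $z$ is
unchanged, and $z$ is replaced by $z+y$, where
$$
y=\frac{t|z_i|}{1+t\ip q{z_i}}\,Pq,\quad|y|\le\frac2s|z_i|\,|Pq|.
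$$
The vector $y$ is orthogonal to the range of $\cB$. Therefore
$$
P-P'=\frac{(z+y)\otimes(z+y)}{1+|y|^2}-z\otimes z
=\frac{(z+y)\otimes y+(y-|y|^2z)\otimes z}{1+|y|^2}.
$$
Using $|Pq|\le|P\bar g_l|+\delta$ and $\ip y{\bar g_l}=\ip y{P\bar g_l}$, we obtain
\begin{align}
\trn{P-P'}&\le2|y|\le\frac{12}{s\varepsilon},\label{eq:switch-trace}\\
|(P-P')\bar g_l|&\le\frac2s\big(|P\bar g_l|+\delta\big)
\big(|z_i|\,|P\bar g_l|+|\ip{z_i}{\bar g_l}|\big).\label{eq:switch}
\end{align}

Expose the coefficients one at a time. By \eqref{eq:switch-trace}, the Doob martingale of
$\tr\Theta$ has increments at most $12/(s\varepsilon)\le1$. Its conditional variances sum to at
most
$$
\Big(\frac{12}{s\varepsilon}\Big)^2\sum_{l,i}s\sigma_{li}
\le\frac{CJ\nu^2}{s\bar r}\le\frac{Cn^2}{L^2\bar r}.
$$
Freedman's inequality \cite{Freedman} bounds the probability of an upward deviation $x$ by
$\exp(-cx^2/(v+x))$, where $v$ is this sum. Since $\bar r^3\ge cn^2L^6$, the event
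$$
\Omega=\{b\text{ is admissible and }\tr\Theta\le2\bar r\}
$$
has probability at least $1-e^{-cL^8}$. In Steps 4 and 5, each quantity that we estimate only on
$\Omega$ is always bounded by $n^C$, because $|b_{li}|\le1$, $|g_l|\le2$ and $\nu\le Cn$. The
complement of $\Omega$ thus contributes $o(1)$ to its expectation.

\smallskip
\noindent\emph{Step 4: the first term of \eqref{eq:identity}.}
By \eqref{eq:algebra},
$$
\Theta Y=\varepsilon^2YZ+\Psi b,\quad\Psi=\delta^2YZb^*:F\to\R^n.
$$
Since $ZY^*YZ\preceq Z$, we have $\hs{YZ}^2\le\tr Z$. Thus \eqref{eq:epsilon} and
\eqref{eq:algebra} give
$$
\E|\varepsilon^2\tr(YZS\Pi)|\le\varepsilon\nu\,\E\sqrt{\tr\Theta}\le\bar r/2.
$$
Next,
$$
\Psi(\Gamma_F^*\Gamma_F+\delta^2I_F)\Psi^*
=\delta^4YZ(Y^*Y+\delta^2b^*b)ZY^*\preceq\delta^4YZY^*\preceq\delta^4I.
$$
Hence $\Psi=\delta UH$ for a contraction $U$. On $\Omega$, \eqref{eq:pairing},
Proposition~\ref{prop:uniform}(iii) and \eqref{eq:basic} yield
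$$
|\tr(\Psi bS\Pi)|\le C\delta\sqrt{\frac rn}\big(L^{2/3}\ell_0+\nu\hs{\Gamma u}\big)
\Big(1+\frac{\hs{bS\Pi}}\lambda\Big).
$$
By Cauchy--Schwarz, \eqref{eq:basic} and \eqref{eq:Pi}, the expectation of the right side is at
most $C\delta\sqrt{r/n}\,L^{2/3}\ell_0\le CrL^{-1/3}$. Therefore
\begin{align}\label{eq:first}
\E\tr(\Theta YS\Pi)\le\bar r/2+o(\bar r).
\end{align}

\smallskip
\noindent\emph{Step 5: the second term of \eqref{eq:identity}.}
Put $\tau=C_2\bar r/n$, where the universal constant $C_2\ge1$ is large enough that on $\Omega$
\begin{align}\label{eq:tau}
\sum_{l\in\mathcal I}|P\bar g_l|^2\le r\tau\quad(|\mathcal I|=r).
\end{align}
This is possible by Proposition~\ref{prop:uniform}(ii). For large $n$ we have
\begin{align}\label{eq:tau-large}
\delta\le\sqrt\tau,\quad L/s\le\tau.
\end{align}
Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be affine on $[1,2]$. Put
$$
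\chi_l=\chi(|P\bar g_l|/\sqrt\tau),\quad f_l=\chi_l\Theta g_l,\quad
\eta_l=\sum_i\zeta_{li}x_i,\quad v_i=\Pi S^*x_i.
$$
Since $u=\sum_le_l\otimes\eta_l$,
\begin{align}\label{eq:split}
\tr(\Theta\Gamma uS\Pi)=\sum_l(1-\chi_l)\ip{\Theta g_l}{\Pi S^*\eta_l}
+\sum_{l,i}\zeta_{li}\ip{f_l}{v_i}.
\end{align}

Only indices with $|P\bar g_l|^2>\tau$ contribute to the first sum. On $\Omega$ there are fewer
than $r$ of them, by \eqref{eq:tau}. Cauchy--Schwarz then bounds the first sum by
$\sqrt{r\tau}\,\hs{uS}$. By \eqref{eq:basic}, its expected absolute value is at most
$C\bar rL^{-2}+o(1)$.

For the second sum, let $f_l'$ be the value of $f_l$ after switching $b_{li}$. We claim that
\begin{align}\label{eq:f}
|f_l-f_l'|\le\frac Cs\big(\tau|z_i|+\sqrt\tau\,|\ip{z_i}{\bar g_l}|\big).
\end{align}
Indeed, the right side of \eqref{eq:switch} is at most
$8(|P\bar g_l|+\delta)/(s\varepsilon)\le(|P\bar g_l|+\sqrt\tau)/4$. If $|P\bar g_l|>3\sqrt\tau$,
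it follows that $|P'\bar g_l|\ge2\sqrt\tau$, and $f_l=f_l'=0$. Otherwise \eqref{eq:f} follows
from \eqref{eq:switch} and \eqref{eq:tau-large}, because the map
$v\mapsto\chi(|v|/\sqrt\tau)v$ is $2$-Lipschitz.

Condition on all coefficients except $b_{li}$. The variable $\zeta_{li}$ has mean zero and takes
two values at distance $1/s$. So $\E\,\zeta_{li}f_l$ is $\sigma_{li}$ times the difference of the
two values of $f_l$. The length of this difference does not depend on which value occurs.
Removing the conditioning gives
$$
|\E\,\zeta_{li}\ip{f_l}{v_i}|\le\sigma_{li}|v_i|\,\E|f_l-f_l'|.
$$
By Lemmas~\ref{lem:empirical}(b) and~\ref{lem:rounding}, and by \eqref{eq:tau-large},
$$
\sum_l\sigma_{li}|\ip{z_i}{\bar g_l}|
\le\Big(\sum_l\sigma_{li}\ip{z_i}{\bar g_l}^2\Big)^{1/2}\le C\sqrt\tau\,|z_i|.
$$
Also $\sum_i|v_i|^2\le\nu^2$. Using \eqref{eq:f}, \eqref{eq:z}, \eqref{eq:algebra} and
\eqref{eq:epsilon}, we find that the expectation of the second sum in \eqref{eq:split} has
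absolute value at most
$$
\frac{C\tau}s\,\E\sum_i|v_i||z_i|
\le\frac{C\tau\nu}s\cdot\frac{\sqrt{\bar r}}\varepsilon
\le\frac{C\tau\nu^2}s\le\frac{C\bar r}{L^4}.
$$
Altogether,
\begin{align}\label{eq:second}
|\E\tr(\Theta\Gamma uS\Pi)|=o(\bar r).
\end{align}

\smallskip
Finally, $0\preceq\Theta\preceq I$ and \eqref{eq:Pi} give
$\E\tr(\Theta\Pi)\ge\bar r-r/10\ge9\bar r/10$. By \eqref{eq:identity}, \eqref{eq:first} and
\eqref{eq:second}, the same expectation is at most $\bar r/2+o(\bar r)$. This is a contradiction
for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bounded values of $n$ are covered by decreasing $c$. If $A<L^{-1/2}$, then \eqref{eq:main}
follows from \eqref{eq:trivial}. Otherwise $r^2\ge n$, so Lemma~\ref{lem:empirical} and
Proposition~\ref{prop:uniform} hold together with probability at least $1-Ce^{-cn}$.
Proposition~\ref{prop:trace} then gives \eqref{eq:main}. Applying \eqref{eq:main} to $X$ and to
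$X^*$, and using $R(X)=R(X^*)$, we obtain \eqref{eq:radius}.
\end{proof}

\section{Sharpness and asymptotic centers}\label{sec:sharp}

The upper bound in Proposition~\ref{prop:sharp} uses the following result of Friedland, Naor and
Youssef \cite[Section~3]{FNY}. Let $Y=(\R^n,\norm\cdot)$ and $t>0$. There are
$y_1,\ldots,y_n\in B_Y$, weights $s_i\ge0$ with $\sum_is_i\le1$, and a random vector $\xi\in B_Y$
such that the matrix
$$
D=\sum_{i=1}^ns_i\,y_i\otimes y_i+tM,\quad M=\E\,\xi\otimes\xi,
$$
is invertible and satisfies
\begin{align}\label{eq:FNY}
\ip{D^{-1}y}y\le n/\sqrt t\quad(y\in B_Y).
\end{align}
We complete the weighted vectors to a basis as in \cite{FNY}, and then group that basis into
blocks.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Clearly $k(X)\ge d$. If $U:\ell_2^j\to X$ satisfies $|v|\le\norm{Uv}\le2|v|$, then each of its
$N$ blocks has rank at most $d$ and norm at most $2$. For a standard Gaussian vector $\gamma$ in
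$\R^j$, concentration gives $c\sqrt j\le\E\norm{U\gamma}\le2\sqrt d+C\sqrt{\log N}$. This bounds
$k(X)$, and the lower bound for $R(X)$ follows from \eqref{eq:radius}.

For the upper bound we estimate the distance from $X^*=\ell_1^N(\ell_2^d)$ to an arbitrary $Y$.
Apply \eqref{eq:FNY} with $t=N^{-2/3}$. Let $U$ have columns $\sqrt{s_i}\,y_i$, and write
$D^{-1/2}U=KO$ with $K\succeq0$ and $O$ orthogonal. Then $I-K^2=tD^{-1/2}MD^{-1/2}$. Put
$V=D^{1/2}O$. By \eqref{eq:FNY},
$$
|V^{-1}y|\le\sqrt n\,N^{1/6}\quad(y\in B_Y).
$$
Moreover, $V-U=D^{1/2}(I-K)O=tMD^{-1/2}(I+K)^{-1}O$. Since
$\norm{Mh}\le\E|\ip\xi h|\le\ip{Mh}h^{1/2}$, it follows that
$$
\norm{(V-U)v}^2\le\ip{Wv}v,\quad W=t\,O^*(I-K^2)O.
$$
Here $0\preceq W\preceq I$ and $\tr W=t^2\tr(D^{-1}M)\le nt^{3/2}=d$.

We claim that the coordinates can be split into $N$ blocks $B$ of size $d$ such that the
principal submatrices of $W$ satisfy
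\begin{align}\label{eq:paving}
\sum_B\norm{W_B}\le CL^2.
\end{align}
Order the coordinates so that $W_{ii}\le d/i$. The first $d$ coordinates form one block, of norm
at most $1$. For each $h=1,2,4,\ldots$ with $h<N$, put $h'=\min\{h,N-h\}$ and arrange the next
$h'd$ coordinates in a $d\times h'$ array. They satisfy $W_{ii}\le1/h$. Permute the rows
independently and uniformly, each within itself, and take the columns as blocks. For such a
block, $\norm{W_B}$ is the norm of $\sum_{i\in B}W^{1/2}e_i\otimes W^{1/2}e_i$. This is a sum of
independent positive semidefinite matrices of norm at most $1/h$, and its mean is $\preceq I/h'$.
The matrix Chernoff inequality \cite{Tropp} gives $\E\norm{W_B}\le C(1/h'+L/h)$. Summing over the
$h'$ blocks and then over $h$ proves \eqref{eq:paving}.

Let $\theta_B>0$ be the norm of $V:\ell_2^B\to Y$. Then
$\theta_B\le(\sum_{i\in B}s_i)^{1/2}+\norm{W_B}^{1/2}$, so $\sum_B\theta_B^2\le CL^2$. The map
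$T:\ell_1^N(\ell_2^d)\to Y$ that equals $V/\theta_B$ on the block $B$ has norm at most $1$. For
$y\in B_Y$,
$$
\norm{T^{-1}y}=\sum_B\theta_B|(V^{-1}y)_B|\le CL\sqrt n\,N^{1/6}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:centers}]
By \eqref{eq:radius}, both $k(X)$ and $k(X^*)$ are at least $cnD^{-6}L^{-12}$. Subspaces of $X^*$
are the duals of quotients of $X$, so the first assertion follows.

Suppose that $X$ has enough symmetries. Give it an inner product invariant under its isometries;
this is unique up to a scalar. Let $u:\ell_2^n\to X$ be the identity. The ellipsoid of the
$\ell$-position is unique and hence invariant. The estimate of Figiel, Tomczak-Jaegermann and
Pisier \cite[Chapters~2 and~3]{Pisier} therefore gives $\ell(u)w(u^{-1})\le CnL$.

Every ellipsoid has a spherical section of at least half its dimension. Thus $X$ has a subspace
$E$ of dimension $j\ge k(X)/2$ on which $\theta|x|\le\norm x\le2\theta|x|$ for some $\theta>0$.
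In particular $\ell(u)\ge\theta\sqrt j$. Choose $\varphi\in B_{X^*}$ with $|\varphi|=\norm u$.
The average of $|P_Eg\varphi|^2$ over the isometries $g$ is $\norm u^2j/n$, and each term is at
most $4\theta^2$. Consequently
$$
\norm u\le2\theta\sqrt{n/j}\le\frac{4\sqrt n\,\ell(u)}{k(X)}.
$$
The same argument in $X^*$ gives $\norm{u^{-1}}\le4\sqrt n\,w(u^{-1})/k(X^*)$. Multiplying the
two estimates,
$$
\dBM(X,\ell_2^n)\le\frac{Cn^2L}{k(X)k(X^*)}\le CD^{12}L^{25}.\qedhere
$$
\end{proof}

\end{document}
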